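\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fL}{\mathfrak L}
\newcommand{\W}{\mathcal W}
\newcommand{\cF}{\mathcal F}
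\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfT}{\mathsf T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Finite $W$-superalgebras via gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_\pi$ be the finite $W$-superalgebra attached to a pyramid $\pi$ for $\gl_{M|N}$. Peng proved that $\W_\pi$ is isomorphic, as a filtered superalgebra and by an explicit map, to a truncated shifted super Yangian. A short proof of this theorem is given, for all pyramids, parity sequences and admissible shapes at once. Both the invariance of the generators and their relations are deduced from one elementary lemma on Gauss decompositions.
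\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
To a nilpotent element $e$ of a reductive Lie algebra one attaches a finite $W$-algebra, which quantizes the Slodowy slice through $e$. The construction goes back to Kostant \cite{Ko} and Lynch \cite{Ly}, and was developed for arbitrary $e$ by Premet \cite{Pr} and by Gan and Ginzburg \cite{GG}. The algebra is defined as a space of invariants, so neither generators nor relations are visible from its definition.

In type A both are supplied by Yangians. Ragoucy and Sorba \cite{RS} treated the case in which all Jordan blocks of $e$ have the same size. Brundan and Kleshchev \cite{BK2} then identified every finite $W$-algebra of $\gl_N$ with a truncated shifted Yangian.

For $\gl_{M|N}$ the Yangian is replaced by Nazarov's super Yangian $Y_{m|n}$ \cite{Na}. After the special cases in \cite{BR,BBG,Pe1,Pe2}, Peng \cite{Pe4} proved the corresponding theorem for every even nilpotent element. His theorem underlies the recent work of Lu and Peng \cite{LP} on representations and centers.

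The proof in \cite{Pe4}, which is the only one we know of, follows \cite{BK2}. It starts from the rectangular case and adds one column at a time to a pyramid, on the left or on the right. This requires ``baby comultiplications'', which must be checked against the defining relations, and a chain of commutator computations showing that the proposed generators are invariant. In the super case it also requires quartic Serre relations, which are established by a second induction with twelve cases.

The purpose of this article is to prove the same statement, Theorem \ref{main}, without these steps. The proposed generators are those coefficients of the Gauss factors of an explicit matrix $T(u)$ that lie beyond a prescribed shift. Lemma \ref{compare} says that such coefficients do not change when $T(u)$ is multiplied on either side by unitriangular matrices of small degree in $u^{-1}$. We call this a gauge transformation, and we use it twice.
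\begin{enumerate}
\item A basis of Whittaker vectors conjugates the Lax matrix of $\pi$ to a matrix with entries in $\W_\pi$. Hence $T(u)$ is gauge equivalent to a matrix over $\W_\pi$, and the generators are invariant.
\item Modulo a left ideal, the Miura transform of $T(u)$ is gauge equivalent to a product of evaluation matrices of the \emph{unshifted} Yangian. Hence the generators inherit the relations of $Y_{m|n}$.
\end{enumerate}
The shifted quartic relations then hold for reasons of degree, and a dimension count ends the proof. Taking $n=0$ gives a proof of the theorem of Brundan and Kleshchev.

We quote only the comultiplication and evaluation map of $Y_{m|n}$, and the fact that its Gauss generators satisfy the relations found in \cite{Pe3}. These are also inputs to \cite{Pe4}. We use no result of \cite{Pe4}, no special case of the theorem, and no PBW theorem other than the one for Lie superalgebras.

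Several ingredients are not new. The explicit elements, Lemma \ref{pivot} and the product formula for the Miura transform are from \cite{BK2}, with signs as in \cite{Pe4}. Lax matrices for finite $W$-algebras were studied by De Sole, Kac and Valeri \cite{DKV}; De Sole, Fedele and Valeri \cite{DFV} gave another, recursive, proof of invariance for $\gl_N$. Step (1) is a quantum form of Drinfeld--Sokolov gauge fixing \cite{DS}, built on Whittaker vectors in a tensor product as in \cite{Ly} and \cite[Chapter 8]{BK3}. The one-column identities in step (2) are akin to the factorizations of Lax operators in \cite{BFLMS}. Lemmas \ref{whit} and \ref{miura} are versions of standard facts \cite{Pr,GG,Zh,Ly,Nk}, included with proofs. Proposition \ref{span} follows the pattern of \cite{BK1,Go,Pe3}, and the comparison with $U(\g^e)$ through the loop filtration is as in \cite{BGK,GT}. Our contribution is steps (1) and (2) and the degree argument for the quartic relations.

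In \S\ref{secW} and \S\ref{secY} we define the two superalgebras and bound the size of each from above. The lemma on Gauss decompositions is in \S\ref{secG}. Steps (1) and (2) occupy \S\ref{secI} and \S\ref{secR}, and \S\ref{secM} contains the main theorem.

We work over $\C$, and brackets are supercommutators. Matrices with entries in a superalgebra are multiplied by the usual rule, without signs. An \emph{ordered supermonomial} is an ordered monomial in which no odd factor is repeated.

\section{Finite $W$-superalgebras and pyramids}\label{secW}

\subsection{Pyramids and shift matrices}
A \emph{pyramid} $\pi$ has $m+n$ rows of boxes, numbered from the top, and $\ell$ columns, numbered from the left. Row $i$ fills the columns $\sfl_i,\dots,\sfr_i$, where
\[
1=\sfl_{m+n}\le\dots\le\sfl_1\le\sfr_1\le\dots\le\sfr_{m+n}=\ell .
\]
Each row has a parity $|i|$, and these form a sequence $\Upsilon$ of $m$ zeros and $n$ ones. The \emph{shift matrix} $\sigma=(s_{ij})$ is given by
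\begin{equation}\label{shift}
s_{ij}=\max(\sfr_j-\sfr_i,\ \sfl_j-\sfl_i)=
\begin{cases}\sfr_j-\sfr_i&\text{if } i\le j,\\ \sfl_j-\sfl_i&\text{if } i\ge j.\end{cases}
\end{equation}
The triple $(\sigma,\ell,\Upsilon)$ determines $\pi$. The top row has length $p_1=\sfr_1-\sfl_1+1$.

We write $\alpha,\beta,\gamma,\eta$ for boxes, and give each box the parity of its row. Let $V$ be the superspace with basis $\{b_\alpha\}$, and let $\g=\End V=\gl_{M|N}$, with matrix units $e_{\alpha\beta}$ and form $(x,y)=\str(xy)$. Put
\[
X_{\alpha\beta}=(-1)^{|\alpha|}e_{\alpha\beta},\qquad
\ve_{\alpha\beta\gamma}=(-1)^{|\alpha||\beta|+|\alpha||\gamma|+|\beta||\gamma|},
\]
so that
\begin{equation}\label{XX}
[X_{\alpha\beta},X_{\gamma\eta}]=\ve_{\alpha\beta\gamma}(\delta_{\beta\gamma}X_{\alpha\eta}-\delta_{\alpha\eta}X_{\gamma\beta}).
\end{equation}
The same notation with row indices $i,j,h,k$ is used for $\gl_{m|n}$.

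Let $J_{\alpha\beta}=1$ if $\beta$ is the left neighbor of $\alpha$, and $J_{\alpha\beta}=0$ otherwise. Put $e=\sum J_{\alpha\beta}e_{\beta\alpha}$. Let $\g_k$ be the span of the $e_{\alpha\beta}$ with $\col\beta-\col\alpha=k$, and set
\[
\fm=\bigoplus_{k<0}\g_k,\qquad \fh=\g_0,\qquad \fr=\bigoplus_{k>0}\g_k,\qquad \fp=\fh\oplus\fr .
\]
Doubling the degrees gives an even good grading for $e$. Every even nilpotent element, with any even good grading, arises in this way \cite{Ho}.

Let $\fa\subset\gl_{m|n}[\zeta]$ be the span of the $X_{ij}\zeta^t$ with $t\ge s_{ij}$. For such $t$, let $c_{ij}^t$ be the sum of the $X_{\alpha\beta}\in\g_t$ with $\row\alpha=i$ and $\row\beta=j$.

\begin{lemma}\label{cent}
The map $X_{ij}\zeta^t\mapsto c_{ij}^t$ is a homomorphism of Lie superalgebras from $\fa$ onto the centralizer $\g^e$. Its kernel is the ideal generated by the $X_{11}\zeta^t$ with $t\ge p_1$. The $c_{ij}^t$ with $s_{ij}\le t\le\sfr_j-\sfl_i$ form a basis of $\g^e$; in particular $\g^e\subset\fp$.
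\end{lemma}
\begin{proof}
With $v_i$ the standard basis of $\C^{m|n}$, consider the lattices
\[
\Lambda=\bigoplus_i\zeta^{-\sfr_i}\C[\zeta]v_i\ \supset\ \Lambda'=\bigoplus_i\zeta^{1-\sfl_i}\C[\zeta]v_i .
\]
Matching $\zeta^{-c}v_i$ with the box in row $i$ and column $c$ identifies $\Lambda/\Lambda'$ with $V$, and $\zeta$ with $e$. Since $\Lambda$ is free, every element of $\g^e$ lifts to a matrix over $\C[\zeta^{\pm1}]$ preserving both lattices. By \eqref{shift} these matrices form $\fa$, and $X_{ij}\zeta^t$ acts on $V$ as $c_{ij}^t$. The kernel consists of the matrices sending $\Lambda$ into $\Lambda'$. It is spanned by the $X_{ij}\zeta^t$ with
\[
t\ge\sfr_j-\sfl_i+1=p_1+s_{i1}+s_{1j}.
\]
All of these are obtained from the $X_{11}\zeta^t$, $t\ge p_1$, by bracketing with $X_{i1}\zeta^{s_{i1}}$ and $X_{1j}\zeta^{s_{1j}}$ and taking linear combinations.
\end{proof}

\subsection{The superalgebra $\W_\pi$}
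Let $\chi(x)=(x,e)$, so that $\chi(X_{\alpha\beta})=J_{\alpha\beta}$. Let $I_\chi$ be the left ideal of $U(\g)$ generated by the $x-\chi(x)$ with $x\in\fm$. We identify $\cQ=U(\g)/I_\chi$ with $U(\fp)$, and write $\pr_\chi:U(\g)\to U(\fp)$ for the projection. The algebra $\fm$ acts on $\cQ$ by
\[
x\cdot w=(x-\chi(x))w=\pr_\chi[x,w].
\]
The \emph{finite $W$-superalgebra} is $\W_\pi=\cQ^{\fm}$. For $w'\in\W_\pi$ we have $I_\chi w'\subset I_\chi$, and hence $x\cdot(ww')=(x\cdot w)w'$. In particular $\W_\pi$ is a subalgebra of $U(\fp)$.

The \emph{Kazhdan filtration} $\cF_d$ on $U(\g)$, $U(\fp)$, $\W_\pi$ and $S(\g^e)$ gives $\g_k$ degree $k+1$. It satisfies $[\cF_c,\cF_d]\subset\cF_{c+d-1}$. We also filter $U(\fp)$ by \emph{order}, giving $\g_k$ order $k+\frac12$. The associated graded algebra is again $S(\fp)$. The \emph{leading term} of an element is its symbol for this filtration.

Let $\cM$ be the space of $\fm$-invariants in $V^*\otimes\cQ$. We write $\sum b_\alpha^*\otimes v_\alpha$ as a column $v=(v_\alpha)$. Then $v\in\cM$ means that
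\begin{equation}\label{M}
X_{\gamma\eta}\cdot v_\alpha=\delta_{\alpha\eta}(-1)^{|\eta|}v_\gamma
\qquad\text{whenever }\col\gamma>\col\eta .
\end{equation}

\begin{lemma}\label{whit}
\textup{(1)} The leading term of any nonzero element of $\W_\pi$ lies in $S(\g^e)$. Consequently $\dim\cF_d\W_\pi\le\dim\cF_dS(\g^e)$.

\textup{(2)} There is a matrix $G=(G_{\alpha\beta})$ over $U(\fp)$, with $G_{\alpha\beta}=\delta_{\alpha\beta}$ for $\col\alpha\ge\col\beta$, such that $\cM$ is the set of all $Gw$ with $w$ a column over $\W_\pi$.
\end{lemma}
\begin{proof}
For $x\in\fm$ let $\partial_x$ be the superderivation of $S(\fp)$ given by
\[
\partial_xy=\chi([x,y])=(x,[y,e])=([e,x],y)\qquad(y\in\fp).
\]
As $\g^e\subset\fp$, this pairing of $\fm$ with $\fp/\g^e$ is perfect. So the $\partial_x$, for $x$ in a homogeneous basis of $\fm$, are the partial derivatives with respect to a basis of a graded complement of $\g^e$ in $\fp$.

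An element $x\in\g_{-k}$, $k\ge1$, lowers order on $\cQ$ by at least $k-\frac12$, and induces $\partial_x$ on symbols. This follows by induction on the length of a monomial from
\[
x\cdot(yw)=[x,y]w+(-1)^{|x||y|}y(x\cdot w)\qquad(y\in\fp).
\]
Indeed, if $[x,y]\in\fp$, the first term lowers order by at least $k$. If $[x,y]\in\fm$, it equals $\chi([x,y])w+[x,y]\cdot w$, and the last summand lowers order by at least $k$.

Thus the leading term of $w\in\W_\pi$ is killed by all $\partial_x$, and lies in $S(\g^e)$. If $w\in\cF_d$, then its leading term is in $\cF_d$ too. This proves (1).

For (2), give $b_\alpha^*$ order $\col\alpha$. Since $\g_{-k}$ lowers order on $V^*$ by $k$, the statement of the second paragraph holds for $V^*\otimes\cQ$ as well. Start with $v=b_\beta^*\otimes1$. If $v$ is not invariant, let $d\in\frac12\Z$ be least such that $xv$ has order at most $d-k+\frac12$ for all $k\ge1$ and $x\in\g_{-k}$. Let $f_x$ be the symbol of $xv$ in that order. For $x'\in\g_{-k'}$ the element $[x,x']v$ has order less than $d-k-k'+1$, so
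\[
\partial_xf_{x'}=(-1)^{|x||x'|}\partial_{x'}f_x .
\]
By the Poincar\'e lemma for polynomial superalgebras, $f_x=\partial_xf$ for some $f$ homogeneous of order $d$. Subtracting a lift of $f$ from $v$ lowers $d$. Orders are nonnegative, so after finitely many steps $v$ is invariant. Initially $d<\col\beta$, so the corrections involve only $b_\alpha^*$ with $\col\alpha<\col\beta$. We take the result as the $\beta$-th column of $G$.

Then $Gw\in\cM$ for every column $w$ over $\W_\pi$. Conversely, let $0\ne v\in\cM$, and let $c$ be the largest value of $\col\beta$ with $v_\beta\ne0$. By \eqref{M}, $v_\beta\in\W_\pi$ when $\col\beta=c$. Subtracting the corresponding columns of $G$, multiplied on the right by $v_\beta$, lowers $c$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{miura}
We have $\W_\pi\cap\fr U(\fp)=0$.
\end{lemma}
\begin{proof}
Suppose not, and let $0\ne f\in\fr S(\fp)$ be the Kazhdan symbol of a nonzero element of the intersection. For $x\in\g_{-k}$, $k\ge1$, it is killed by the superderivation $d_x$ of $S(\fp)$ with $d_xy=\pr_\chi[x,y]$ for $y\in\fp$.

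Let $\mathsf h=-\sum(\col\alpha)e_{\alpha\alpha}$, so that $[\mathsf h,x]=-kx$. Let $\tau$ be the $\C[t]$-algebra automorphism of $S(\fp)[t]$ with $\tau(y)=y+t(\mathsf h,y)$. Then $\tau d_x\tau^{-1}=d_x-kt\,\partial_x'$, where $\partial'_x$ is the superderivation with $\partial_x'y=(x,y)$. Hence the coefficient of the highest power of $t$ in $\tau(f)$ is killed by all $\partial_x'$, and so lies in $S(\fh)$. It also lies in $\fr S(\fp)$, because $\tau$ fixes $\fr$. So it is zero, a contradiction.
\end{proof}

\section{Shifted super Yangians}\label{secY}

\subsection{Parabolic generators}
Fix a composition $\mu=(\mu_1,\dots,\mu_z)$ of $m+n$. It divides the rows into consecutive blocks $I_1,\dots,I_z$. We assume that $\mu$ is \emph{admissible}, meaning that $s_{ij}=0$ within each block. Equivalently, $\sfl$ and $\sfr$ are constant on blocks.

Let $T(u)=1+O(u^{-1})$ be a square matrix of size $m+n$ over $\cR[[u^{-1}]]$, for some algebra $\cR$. It has a unique Gauss decomposition $T=FDE$, with $F$ block lower unitriangular, $D$ block diagonal and $E$ block upper unitriangular. Write $D_a$, $E_a$, $F_a$ for the blocks of $D$, $E$, $F$ in positions $(a,a)$, $(a,a+1)$, $(a+1,a)$, and put $D_a'=D_a^{-1}$. We label entries by row numbers of $\pi$, rather than renumbering within blocks. Thus $E_{a;i,j}^{(r)}$, with $i\in I_a$ and $j\in I_{a+1}$, is the coefficient of $u^{-r}$ in the $(i,j)$ entry of $E_a$. We call
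\begin{equation}\label{gens}
D_{a;i,j}^{(r)},\ D_{a;i,j}^{\prime(r)}\quad(r\ge0),\qquad
E_{a;i,j}^{(r)},\ F_{a;i,j}^{(r)}\quad(r>s_{ij})
\end{equation}
the \emph{shifted coefficients} of $T(u)$.

\begin{definition}[{\cite[\S5, \S8]{Pe4}}]\label{defY}
The \emph{shifted super Yangian} $Y_\mu(\sigma)$ is generated by symbols \eqref{gens} of parity $|i|+|j|$, subject to the relations below, for all indices for which they make sense. Here $t'=r+s-1-t$, the letter $H$ stands for $E$ or $F$, and $H^\circ_{a;i,j}=H_{a;i,j}^{(s_{ij}+1)}$.
\begin{gather}
D_{a;i,j}^{(0)}=D_{a;i,j}^{\prime(0)}=\delta_{ij},\qquad
\sum_{p\in I_a}\sum_{t=0}^rD_{a;i,p}^{(t)}D_{a;p,j}^{\prime(r-t)}=\delta_{r0}\delta_{ij},\label{inv}\\
[D_{a;i,j}^{(r)},D_{b;h,k}^{(s)}]=\delta_{ab}\,\ve_{ijh}\sum_{t=0}^{\min(r,s)-1}\big(D_{a;h,j}^{(t)}D_{a;i,k}^{(t')}-D_{a;h,j}^{(t')}D_{a;i,k}^{(t)}\big),\label{DD}\\
[D_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=\sum_{t=0}^{r-1}\Big(\delta_{ab}\delta_{hj}\ve_{ijh}\sum_{p\in I_a}D_{a;i,p}^{(t)}E_{a;p,k}^{(t')}-\delta_{a,b+1}\ve_{jhk}D_{a;i,k}^{(t)}E_{b;h,j}^{(t')}\Big),\label{DE}\\
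[D_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=\sum_{t=0}^{r-1}\Big(\delta_{a,b+1}\ve_{jhk}F_{b;i,k}^{(t')}D_{a;h,j}^{(t)}-\delta_{ab}\delta_{ik}\ve_{ijh}\sum_{p\in I_a}F_{a;h,p}^{(t')}D_{a;p,j}^{(t)}\Big),\label{DF}\\
[E_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=-\delta_{ab}\,\ve_{jhk}\sum_{t=0}^{r+s-1}D_{a;i,k}^{\prime(t')}D_{a+1;h,j}^{(t)},\label{EF}\\
[E_{a;i,j}^{(r)},E_{a;h,k}^{(s)}]=\ve_{jhk}\Big(\sum_{t=s_{ij}+1}^{s-1}-\sum_{t=s_{ij}+1}^{r-1}\Big)E_{a;i,k}^{(t')}E_{a;h,j}^{(t)},\label{EE}\\
[F_{a;i,j}^{(r)},F_{a;h,k}^{(s)}]=\ve_{jhk}\Big(\sum_{t=s_{ij}+1}^{r-1}-\sum_{t=s_{ij}+1}^{s-1}\Big)F_{a;i,k}^{(t')}F_{a;h,j}^{(t)},\label{FF}\\
[E_{a;i,j}^{(r+1)},E_{a+1;h,k}^{(s)}]-[E_{a;i,j}^{(r)},E_{a+1;h,k}^{(s+1)}]=\delta_{hj}\ve_{ijh}\sum_{p\in I_{a+1}}E_{a;i,p}^{(r)}E_{a+1;p,k}^{(s)},\\
[F_{a;i,j}^{(r+1)},F_{a+1;h,k}^{(s)}]-[F_{a;i,j}^{(r)},F_{a+1;h,k}^{(s+1)}]=-\delta_{ik}\ve_{ijh}\sum_{p\in I_{a+1}}F_{a+1;h,p}^{(s)}F_{a;p,j}^{(r)},\\
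[H_{a;i,j}^{(r)},H_{b;h,k}^{(s)}]=0\qquad\text{if } a\ne b,\ h\ne j\text{ and } i\ne k,\\
\big[H_{a;i,j}^{(r)},[H_{a;h,k}^{(s)},H_{b;f,g}^{(t)}]\big]+\big[H_{a;i,j}^{(s)},[H_{a;h,k}^{(r)},H_{b;f,g}^{(t)}]\big]=0\qquad\text{if }a\ne b,\label{cubic}\\
\big[[H_{a-1;i,f}^{(r)},H^\circ_{a;f',j}],[H^\circ_{a;h,g},H_{a+1;g',k}^{(s)}]\big]=0\qquad\text{if }|h|\ne|j|.\label{quartic}
\end{gather}
Its \emph{truncation} $Y_\mu^\ell(\sigma)$ is the quotient by the ideal generated by the $D_{1;i,j}^{(r)}$ with $r>p_1$.
\end{definition}

The factor $\delta_{ik}$ in \eqref{DF} is as in \cite{Pe3}; it has dropped out of the corresponding display in the preprint of \cite{Pe4}.

For $i\in I_a$, $j\in I_b$ and $r>s_{ij}$, define \emph{root elements} $Z_{ij}^{(r)}$ as follows. If $|a-b|\le1$, it is the generator $D$, $E$ or $F$ with these indices. Otherwise put
\begin{equation}\label{root}
Z_{ij}^{(r)}=\begin{cases}
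(-1)^{|k|}[Z_{ik}^{(r-s_{kj})},Z_{kj}^{(s_{kj}+1)}]&\text{if }a<b,\text{ for a fixed }k\in I_{b-1},\\[1mm]
(-1)^{|k|}[Z_{ik}^{(s_{ik}+1)},Z_{kj}^{(r-s_{ik})}]&\text{if }a>b,\text{ for a fixed }k\in I_{a-1}.
\end{cases}
\end{equation}
In the \emph{canonical filtration}, $\cF_dY^\ell_\mu(\sigma)$ is spanned by the products of root elements whose superscripts sum to at most $d$.

\subsection{The super Yangian}
The super Yangian $Y_{m|n}$ is generated by the coefficients of a matrix $\sfT(u)=1+O(u^{-1})$, subject to \eqref{DD} for a single block. Its comultiplication and evaluation map \cite{Na}, together with the shift of $u$, give a homomorphism
\begin{equation}\label{eval}
Y_{m|n}\to U(\gl_{m|n})^{\otimes\ell},\qquad
\sfT(u)\mapsto\Big(1+\frac{X^1}{u-\kappa_1}\Big)\cdots\Big(1+\frac{X^\ell}{u-\kappa_\ell}\Big)
\end{equation}
for any scalars $\kappa_c$. Here $X^c$ is the matrix $(X_{ij})$ in the $c$-th tensor factor.

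\begin{proposition}[{\cite[Proposition 7.1]{Pe3}}]\label{quoted}
The shifted coefficients of $\sfT(u)$ satisfy \eqref{inv}--\eqref{cubic} in $Y_{m|n}$.
\end{proposition}

This is stated in \cite{Pe3} for $\sigma=0$. For general $\sigma$ we have a subset of the same identities, since the terms with $t\le s_{ij}$ cancel in \eqref{EE} and \eqref{FF}.

\subsection{A spanning set}
Fix a total order on the root elements.

\begin{proposition}\label{span}
The ordered supermonomials in the $Z_{ij}^{(r)}$ span $Y_\mu(\sigma)$. Those in the $Z_{ij}^{(r)}$ with $s_{ij}<r\le\sfr_j-\sfl_i+1$ span $Y_\mu^\ell(\sigma)$.
\end{proposition}
\begin{proof}
Use the \emph{loop filtration}, in which a generator with superscript $r\ge1$ has degree $r-1$. Let $\fL$ be the Lie superalgebra with generators $y_{ij}^t$, for $i,j$ in equal or adjacent blocks and $t\ge s_{ij}$. Each generator has type $D$, $E$ or $F$. The relations are:
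\begin{enumerate}
\item[(L1)] $[y_{ij}^r,y_{hk}^s]=\ve_{ijh}(\delta_{hj}y_{ik}^{r+s}-\delta_{ik}y_{hj}^{r+s})$, unless both have type $E$ or both have type $F$;
\item[(L2)] if both have type $E$ or both have type $F$, then $[y_{ij}^r,y_{hk}^s]$ depends on $r,s$ only through $r+s$, and vanishes unless $h=j$ or $i=k$;
\item[(L3)] \eqref{cubic} and \eqref{quartic}, with $y_{ij}^{r-1}$ in place of $H_{a;i,j}^{(r)}$.
\end{enumerate}
These are the top-degree parts of \eqref{DD}--\eqref{quartic}, because $D^{\prime(r)}_{a;i,j}=-D^{(r)}_{a;i,j}$ modulo lower degree. So $U(\fL)$ surjects onto $\gr Y_\mu(\sigma)$. The relations also hold for the $X_{ij}\zeta^t$, which gives a surjection $\fL\to\fa$. We show that it is injective.

Let $\fe_a$ be the span of the $y_{ij}^t$ with $i\in I_a$, $j\in I_{a+1}$. Let $\fe_{a,b}=[\fe_a,[\fe_{a+1},\dots,\fe_b]]$ for $a\le b$, and $\fn^+=\sum\fe_{a,b}$.

\emph{Step 1: $\fn^+$ maps injectively to $\fa$.} For distinct $j,h\in I_{a+1}$, apply $\ad y_{jh}^0$ to the relation $[y_{ij}^r,y_{hk}^s]=0$ between $\fe_a$ and $\fe_{a+1}$. This gives
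\begin{equation}\label{inner}
[y_{ij}^r,y_{jk}^s]=\pm[y_{ih}^r,y_{hk}^s].
\end{equation}
Since $[\fe_c,\fe_{c'}]=0$ for $|c-c'|>1$, a bracket of generators from $\fe_a,\dots,\fe_b$, in this order, does not depend on the placing of parentheses. So (L2) and \eqref{inner} apply to any two neighboring factors. The bracket therefore vanishes unless neighboring indices match. If they do, it depends up to sign only on the two outer indices $i,j$ and the total degree $t$, and it maps to $\pm X_{ij}\zeta^t$.

\emph{Step 2: $\fn^+$ is a subalgebra.} It suffices to show $[\fe_c,\fe_{a,b}]\subset\fn^+$. This is clear for $c<a$ and for $c>b$. For $a\le c\le b$ we show that the bracket is zero. As $\fe_c$ commutes with $\fe_{c'}$ for $|c-c'|>1$, we may assume $c-1\le a$ and $b\le c+1$. The case $a=b$ is part of (L2). In the remaining cases let $y,y'\in\fe_c$ be generators.

Consider $[y',[y,w]]$ for a generator $w\in\fe_{c\pm1}$. The operators $\ad y$ and $\ad y'$ supercommute. By (L2) we may therefore pass degree from $y$ and from $y'$ to $w$, until both have the least possible degree. Then \eqref{cubic} reads $2[y',[y,w]]=0$.

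Finally let $w\in\fe_{c-1}$ and $w'\in\fe_{c+1}$ be generators. By the previous case,
\[
[y',[[w,y],w']]=\pm[[w,y],[y',w']].
\]
By (L2) we may assume that $y,y'$ have the least possible degree. By \eqref{inner} we may change the first index of $y$ and the second index of $y'$, so as to make $y=y'$. If $y$ is odd, the bracket vanishes by \eqref{quartic}. If $y$ is even, then $2[[y,w],[y,w']]=(\ad y)^2[w,w']=0$.

\emph{Step 3.} The same argument applies to the subalgebra $\fn^-$ generated in type $F$. Let $\mathfrak d$ be the span of the generators of type $D$. By (L1) and induction on the length of brackets, $\fn^-+\mathfrak d+\fn^+$ is stable under bracketing with all generators, so it equals $\fL$. The three summands map injectively onto independent subspaces of $\fa$. Hence $\fL\cong\fa$.

We now have a surjection $U(\fa)\to\gr Y_\mu(\sigma)$ taking $X_{ij}\zeta^{r-1}$ to the class of $Z_{ij}^{(r)}$. Its composite with the map to $\gr Y^\ell_\mu(\sigma)$ kills $X_{11}\zeta^t$ for $t\ge p_1$, so it factors through $U(\g^e)$ by Lemma \ref{cent}. Both claims follow from the PBW theorem.
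\end{proof}

\section{Gauge transformations}\label{secG}
Let $f$ be an integer-valued function on a finite set. Call a square matrix $N$ indexed by this set \emph{$f$-short} if
\[
N_{ij}-\delta_{ij}\in\sum_{1\le t\le f(j)-f(i)}\cR\,u^{-t}\qquad\text{for all }i,j.
\]
Such matrices form a group. An $\sfr$-short matrix is block upper unitriangular, an $\sfl$-short matrix is block lower unitriangular, and in both cases the $(i,j)$ entry has degree at most $s_{ij}$ in $u^{-1}$.

\begin{lemma}\label{compare}
Let $\cJ$ be a left ideal of an algebra $\cR$, and let $\bar\cR$ be a subalgebra with $\cJ\bar\cR\subset\cJ$. Let $T$ and $\bar T$ be matrices of the form $1+O(u^{-1})$ with coefficients in $\cR$ and $\bar\cR$ respectively. Suppose that
\[
TN_+\equiv N_-\bar T\pmod\cJ,
\]
where $N_+$ is $\sfr$-short and $N_-$ is $\sfl$-short. Then the shifted coefficients of $T$ are congruent modulo $\cJ$ to those of $\bar T$.
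\end{lemma}
\begin{proof}
Write $T=FDE$ and $\bar T=\bar F\bar D\bar E$. A congruence may be multiplied on the left by matrices over $\cR$, and on the right by matrices over $\bar\cR$. Thus
\[
D\,(EN_+\bar E^{-1})\equiv(F^{-1}N_-\bar F)\,\bar D .
\]
The left side is block upper triangular with diagonal $D$. The right side is block lower triangular with diagonal $\bar D$. So both sides are congruent to $D$ and to $\bar D$. It follows that $D^{-1}\equiv\bar D^{-1}$, $EN_+\bar E^{-1}\equiv1$ and $F^{-1}N_-\bar F\equiv1$. The blocks next to the diagonal give
\[
E_a\equiv\bar E_a-(N_+)_{a,a+1},\qquad F_a\equiv\bar F_a+(N_-)_{a+1,a}.
\]
The last terms do not affect the coefficient of $u^{-r}$ in the $(i,j)$ entry when $r>s_{ij}$.
\end{proof}

\section{Invariants}\label{secI}

\subsection{The elements $T_{i,j;x}^{(r)}$}
Put $\check q_c=\sum_{\col\alpha=c}(-1)^{|\alpha|}$ and $\rho_c=m-n-\check q_c-\dots-\check q_\ell$. For $\col\alpha\le\col\beta$ let
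\[
A_{\alpha\beta}=(-1)^{\col\beta-\col\alpha}(X_{\alpha\beta}+\delta_{\alpha\beta}\rho_{\col\alpha}).
\]
This is $(-1)^{|\alpha|}\tilde e_{\alpha\beta}$ in the notation of \cite{Pe4}. Since $X_{\alpha\beta}\mapsto\delta_{\alpha\beta}\rho_{\col\alpha}$ is a character of $\fp$, the assignment $X_{\alpha\beta}\mapsto A_{\alpha\beta}$ extends to an automorphism $\theta$ of $U(\fp)$. It preserves the grading induced by the $\g_k$.

For $0\le x\le m+n$, let $\varsigma_i=-1$ if $i\le x$ and $\varsigma_i=1$ if $i>x$. Following \cite[\S9]{BK2} and \cite[\S9]{Pe4}, put $T_{i,j;x}^{(0)}=\delta_{ij}\varsigma_i$, and for $r\ge1$,
\begin{equation}\label{Tdef}
T_{i,j;x}^{(r)}=\sum\varsigma_{\row\beta_1}\cdots\varsigma_{\row\beta_{s-1}}A_{\alpha_1\beta_1}\cdots A_{\alpha_s\beta_s}.
\end{equation}
The sum is over all $s\ge1$ and all boxes such that:
\begin{itemize}
\item $\row\alpha_1=i$ and $\row\beta_s=j$;
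\item $\col\alpha_t\le\col\beta_t$ for all $t$, and $\sum_t(\col\beta_t-\col\alpha_t+1)=r$;
\item for $t<s$, the boxes $\beta_t$ and $\alpha_{t+1}$ lie in the same row $k$, with $\col\beta_t<\col\alpha_{t+1}$ if $k>x$, and $\col\beta_t\ge\col\alpha_{t+1}$ if $k\le x$.
\end{itemize}
A term with $s$ factors lies in $\cF_r$ and has degree $r-s$ for the grading. Hence, for $r>s_{ij}$,
\begin{equation}\label{top}
T_{i,j;x}^{(r)}\in\cF_rU(\fp),\qquad T_{i,j;x}^{(r)}=\theta(c_{ij}^{r-1})+\text{terms of degree}<r-1 .
\end{equation}
When $x=0$, the intervals $[\col\alpha_t,\col\beta_t]$ are disjoint and contained in $[\sfl_i,\sfr_j]$. Hence
\begin{equation}\label{trunc}
T_{i,j;0}^{(r)}=0\qquad\text{for }i,j\in I_1,\ r>p_1 .
\end{equation}

Let $T_x(u)$ be the matrix with entries $\sum_rT_{i,j;x}^{(r)}u^{-r}$, and put $T(u)=T_0(u)$. To write it in closed form, define matrices indexed by boxes and rows:
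\begin{itemize}
\item $A$ has entries $A_{\alpha\beta}u^{\col\alpha-\col\beta-1}$ for $\col\alpha\le\col\beta$, and $0$ elsewhere;
\item $K_{\beta\alpha}=1$ if $\beta$ lies strictly to the left of $\alpha$ in the same row, and is $0$ otherwise;
\item $\Pi_{i\alpha}=1$ if $\row\alpha=i$, and is $0$ otherwise.
\end{itemize}
Let $1_x$ be the projection onto the first $x$ coordinates of $\C^{m+n}$, and $K_x=K-\Pi^t1_x\Pi$. Then \eqref{Tdef} says that
\begin{equation}\label{closed}
T_x=1-2\cdot1_x+C_x,\qquad C_x=\Pi A(1-K_xA)^{-1}\Pi^t .
\end{equation}

\begin{lemma}\label{pivot}
Let $x_a=\mu_1+\dots+\mu_a$. The Gauss decomposition of $T(u)$ is given by
\[
D_{a;i,j}^{(r)}=T_{i,j;x_{a-1}}^{(r)},\quad
D_{a;i,j}^{\prime(r)}=-T_{i,j;x_a}^{(r)},\quad
E_{a;i,j}^{(r)}=T_{i,j;x_a}^{(r)},\quad
F_{a;i,j}^{(r)}=T_{i,j;x_a}^{(r)} .
\]
\end{lemma}
\begin{proof}
The resolvent identity gives $C_x=C_0-C_01_xC_x$, so $C_x=(1+C_01_x)^{-1}C_0$. Split all matrices into $2\times2$ blocks after the first $x$ rows and columns. Since $C_0=T-1$, we get
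\[
T_x=\begin{pmatrix}-T_{11}^{-1}&T_{11}^{-1}T_{12}\\ T_{21}T_{11}^{-1}&T_{22}-T_{21}T_{11}^{-1}T_{12}\end{pmatrix}.
\]
For $x=x_a$, substituting $T=FDE$ turns this into
\[
\begin{pmatrix}-E_{11}^{-1}D_{11}^{-1}F_{11}^{-1}&E_{11}^{-1}E_{12}\\ F_{21}F_{11}^{-1}&F_{22}D_{22}E_{22}\end{pmatrix}.
\]
By unitriangularity, the blocks in positions $(a,a)$, $(a,a+1)$, $(a+1,a)$ and $(a+1,a+1)$ with respect to $\mu$ are $-D_a^{-1}$, $E_a$, $F_a$ and $D_{a+1}$.
\end{proof}

\subsection{Invariance}
The \emph{Lax matrix} $B$ is defined by $B_{\alpha\beta}=X_{\alpha\beta}+\delta_{\alpha\beta}\rho_{\col\alpha}$ for $\col\alpha\le\col\beta$, and $B_{\alpha\beta}=J_{\alpha\beta}$ otherwise.

\begin{lemma}\label{lax}
The matrix $\bar B=G^{-1}BG$ has entries in $\W_\pi$, and $\bar B_{\alpha\beta}=J_{\alpha\beta}$ for $\col\alpha>\col\beta$.
\end{lemma}
\begin{proof}
Let $X=(X_{\alpha\beta})$ be the full matrix over $U(\g)$, acting on columns over $\cQ$. Let $v\in\cM$ and $\col\gamma>\col\eta$. By \eqref{M} and \eqref{XX},
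\[
X_{\gamma\eta}\cdot(Xv)_\alpha=\sum_\beta[X_{\gamma\eta},X_{\alpha\beta}]v_\beta+\ve_{\gamma\eta\alpha}X_{\alpha\eta}v_\gamma=\delta_{\alpha\eta}(-1)^{|\eta|}(Xv)_\gamma .
\]
So $X\cM\subset\cM$. For $\col\beta<\col\alpha$, equation \eqref{M} gives $X_{\alpha\beta}v_\beta=J_{\alpha\beta}v_\beta+(-1)^{|\beta|}v_\alpha$. Summing over these $\beta$, the last terms contribute $(\check q_1+\dots+\check q_{\col\alpha-1})v_\alpha$. This coefficient differs from $\rho_{\col\alpha}$ by a constant independent of $\alpha$. Thus $X-B$ acts on $\cM$ as a scalar, and $B\cM\subset\cM$.

By Lemma \ref{whit}(2), $BG=G\bar B$ with $\bar B$ over $\W_\pi$. The last assertion holds because the entries of $G^{\pm1}-1$ vanish for $\col\alpha\ge\col\beta$, while those of $J$ vanish unless $\col\alpha=\col\beta+1$.
\end{proof}

\begin{proposition}\label{invariant}
The shifted coefficients of $T(u)$ lie in $\W_\pi$.
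\end{proposition}
\begin{proof}
For a matrix $H$ indexed by boxes, put $\hat H_{\alpha\beta}=(-u)^{\col\alpha-\col\beta}H_{\alpha\beta}$. This operation is conjugation by a scalar diagonal matrix. We have
\[
L:=1+u^{-1}\hat B=1-J+A .
\]
Let $\Pi_\sfl$ and $\Pi_\sfr$ be obtained from $\Pi$ by keeping only the leftmost, respectively the rightmost, box of each row. Directly from the definitions,
\begin{align*}
(1-J)\Pi^t&=\Pi_\sfl^t,&(1-J)K&=\Pi_\sfl^t\Pi-1,\\
\Pi(1-J)&=\Pi_\sfr,&K(1-J)&=\Pi^t\Pi_\sfr-1 .
\end{align*}
Put $\Psi=(1-KA)^{-1}\Pi^t$ and $\Phi=\Pi(1-AK)^{-1}$. By \eqref{closed}, $T=1+\Pi A\Psi=1+\Phi A\Pi^t$. Multiply $\Psi=\Pi^t+KA\Psi$ on the left, and $\Phi=\Pi+\Phi AK$ on the right, by $1-J$. The result is
\begin{equation}\label{transfer}
L\Psi=\Pi_\sfl^t\,T,\qquad\Phi L=T\,\Pi_\sfr .
\end{equation}

By Lemma \ref{lax}, the same formulas with $\bar B$ in place of $B$ define matrices $\bar L$, $\bar A$, $\bar\Psi$, $\bar T$ with coefficients in $\W_\pi$. They satisfy $\bar L\bar\Psi=\Pi_\sfl^t\bar T$, and $L\hat G=\hat G\bar L$. Therefore
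\[
T\,(\Pi_\sfr\hat G\bar\Psi)=\Phi L\hat G\bar\Psi=\Phi\hat G\bar L\bar\Psi=(\Phi\hat G\,\Pi_\sfl^t)\,\bar T .
\]
The matrices $\hat G$, $1-K\bar A$ and $1-AK$ are short for the function $\col$. If $H$ is $\col$-short, then $(\Pi_\sfr H\Pi^t)_{ij}$ is a sum of entries $H_{\alpha\beta}$ with $\col\alpha=\sfr_i$ and $\col\beta\le\sfr_j$, and its constant term is $\delta_{ij}$. So $\Pi_\sfr H\Pi^t$ is $\sfr$-short. In the same way $\Pi H\Pi_\sfl^t$ is $\sfl$-short. Lemma \ref{compare}, with $\cJ=0$, now shows that $T$ and $\bar T$ have the same shifted coefficients.
\end{proof}

\section{Relations}\label{secR}
Let $Y'_\mu(\sigma)\subset Y_{m|n}$ be the subalgebra generated by the shifted coefficients of $\sfT(u)$.

\begin{proposition}\label{hom}
There is a homomorphism $Y_\mu'(\sigma)\to\W_\pi$ taking each shifted coefficient of $\sfT(u)$ to the corresponding coefficient of $T(u)$.
\end{proposition}
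\begin{proof}
Let $\cU=U(\gl_{m|n})^{\otimes\ell}$. Let $O_c$ be the set of rows that miss column $c$. Split $X^c$ into blocks, with $O_c$ first:
\[
X^c=\begin{pmatrix}P_c&Q_c\\R_c&S_c\end{pmatrix}.
\]
We pad each block with zeros, so that $X^c=P_c+Q_c+R_c+S_c$. Identify $\fh$ with the span of the entries of $S_1,\dots,S_\ell$. Let $\xi:U(\fp)\to U(\fh)\subset\cU$ be the \emph{Miura transform}, that is, $\theta^{-1}$ followed by the projection along $\fr U(\fp)$. It is injective on $\W_\pi$ by Lemma \ref{miura}. By \eqref{Tdef},
\[
\xi(T)=\bar T:=\bar T_1\cdots\bar T_\ell,\qquad\text{where }\bar T_c=1+S_c/u .
\]

Call column $c$ \emph{left} if $c<\sfl_1$, and \emph{right} if $c>\sfr_1$. For the other columns $O_c$ is empty. Let $\cJ_c$ be the left ideal of $\cU$ generated by the entries of $P_c,Q_c$ if $c$ is left, and by those of $P_c,R_c$ if $c$ is right. Put $\cJ=\sum\cJ_c$. These generators span a Lie subalgebra that is normalized by $\fh$ and meets it trivially, so $\cJ\cap U(\fh)=0$. Each $\cJ_c$ is stable under right multiplication by $U(\fh)$ and by the tensor factors other than the $c$-th.

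Take $\kappa_c=\sum_{j\in O_c}(-1)^{|j|}$ for right columns and $\kappa_c=0$ otherwise. Let $\sfT_c=1+X^c/(u-\kappa_c)$. Then $\sfT_c=\bar T_c$ if $O_c$ is empty, and modulo $\cJ_c$ we have
\begin{equation}\label{onecol}
\sfT_c\equiv(1+R_c/u)\,\bar T_c\quad(c\text{ left}),\qquad
\sfT_c\,(1-Q_c/u)\equiv\bar T_c\quad(c\text{ right}).
\end{equation}
The first congruence is immediate. For the second, let $k\notin O_c$ and use \eqref{XX}:
\[
(X^cQ_c)_{ik}\equiv\sum_{j\in O_c}[X^c_{ij},X^c_{jk}]=\sum_{j\in O_c}(-1)^{|j|}(X^c_{ik}-\delta_{ik}X^c_{jj})\equiv\kappa_cX^c_{ik}.
\]
Thus $X^c\equiv Q_c+S_c$ and $X^cQ_c\equiv\kappa_c(Q_c+S_c)$. This gives $(u-\kappa_c+X^c)(1-Q_c/u)\equiv(u-\kappa_c)\bar T_c$, as required.

We now move the triangular factors in \eqref{onecol} to the outside of the product. Write $\bar T_{<c}=\bar T_1\cdots\bar T_{c-1}$ and $\bar T_{>c}=\bar T_{c+1}\cdots\bar T_\ell$. The sets $O_c$ grow towards both ends of the pyramid. So $R_c\bar T_{<c}=R_c$ for left $c$, and $\bar T_{>c}Q_c=Q_c$ for right $c$. Hence
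\begin{align*}
\bar T_{<c}(1+R_c/u)&=N_c\bar T_{<c},&N_c&:=1+\bar T_{<c}R_c/u&&(c\text{ left}),\\
(1-Q_c/u)\bar T_{>c}&=\bar T_{>c}N_c,&N_c&:=1-Q_c\bar T_{>c}/u&&(c\text{ right}).
\end{align*}
Working inwards from the two ends and using \eqref{onecol}, we obtain
\begin{align*}
\sfT_1\cdots\sfT_c&\equiv N_1\cdots N_c\,\bar T_1\cdots\bar T_c&&\text{mod }\cJ_1+\dots+\cJ_c&&(c\text{ left}),\\
\sfT_c\cdots\sfT_\ell\,N_\ell\cdots N_c&\equiv\bar T_c\cdots\bar T_\ell&&\text{mod }\cJ_c+\dots+\cJ_\ell&&(c\text{ right}).
\end{align*}
At each step the previous congruence is multiplied on the right by $\sfT_c$ or $N_c$. This is allowed, since their entries involve only $U(\fh)$ and a new tensor factor. Combining the two congruences gives
\[
\sfT_1\cdots\sfT_\ell\,(N_\ell\cdots N_{\sfr_1+1})\equiv(N_1\cdots N_{\sfl_1-1})\,\bar T\pmod\cJ .
\]

Let $c$ be right. The factors $\bar T_{c'}$ with $c'>\sfr_j$ fix the $j$-th unit column. So $(Q_c\bar T_{>c})_{ij}$ vanishes unless $\sfr_i<c\le\sfr_j$, and has degree at most $\sfr_j-c<\sfr_j-\sfr_i$ in $u^{-1}$. Thus $N_c$ is $\sfr$-short. Likewise, for left $c$, the entry $(\bar T_{<c}R_c)_{ij}$ vanishes unless $\sfl_i\le c<\sfl_j$, and has degree at most $c-\sfl_i<\sfl_j-\sfl_i$. Thus $N_c$ is $\sfl$-short.

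By Lemma \ref{compare}, the homomorphism \eqref{eval} maps $Y'_\mu(\sigma)$ into the subalgebra $U(\fh)\oplus\cJ$, in which $\cJ$ is a two-sided ideal. After dividing by $\cJ$, the shifted coefficients of $\sfT$ go to those of $\xi(T)$. The latter lie in $\xi(\W_\pi)\cong\W_\pi$ by Proposition \ref{invariant}.
\end{proof}

By Proposition \ref{quoted}, the shifted coefficients of $T(u)$ therefore satisfy \eqref{inv}--\eqref{cubic}.

\begin{proposition}\label{serre}
The shifted coefficients of $T(u)$ satisfy \eqref{quartic}, even without the condition on parities.
\end{proposition}
\begin{proof}
Take $H=E$. Relation \eqref{DE} with $r=2$ gives
\begin{align*}
E_{b;h,k}^{(s+1)}&=(-1)^{|h|}[D_{b;h,h}^{(2)},E_{b;h,k}^{(s)}]-\sum_{p\in I_b}D_{b;h,p}^{(1)}E_{b;p,k}^{(s)}\\
&=-(-1)^{|k|}[D_{b+1;k,k}^{(2)},E_{b;h,k}^{(s)}]-D_{b+1;k,k}^{(1)}E_{b;h,k}^{(s)} .
\end{align*}
Use the first formula for $b=a-1$ and the second for $b=a+1$. The coefficients of $D_{a-1}$ supercommute with those of $E_a,E_{a+1}$, and the coefficients of $D_{a+2}$ supercommute with those of $E_{a-1},E_a$. So these $D$'s can be pulled out of the brackets in \eqref{quartic}. By induction we may assume that $r$ and $s$ are as small as possible.

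Let $\Theta\in\W_\pi$ be the left side of \eqref{quartic}, and let $d$ be the sum of the shifts $s_{ij}=\sfr_j-\sfr_i$ of its four factors. Their superscripts sum to $d+4$, and there are three brackets, so $\Theta\in\cF_{d+1}$.

Give $e_{\alpha\beta}$ the weight $\omega_b-\omega_{b'}\in\Z^z$ when $\row\alpha\in I_b$ and $\row\beta\in I_{b'}$, where the $\omega_b$ are the unit vectors. By \eqref{Tdef}, $\Theta$ has weight $\omega_{a-1}+\omega_a-\omega_{a+1}-\omega_{a+2}$. Consider any monomial of this weight in the basis elements $c_{ij}^t$ of $\g^e$. It has at least two factors. Each factor has Kazhdan degree $t+1\ge\sfr_j-\sfr_i+1$. The sum of the numbers $\sfr_j-\sfr_i$ over the factors depends only on the weight, so it equals $d$. The monomial therefore has Kazhdan degree at least $d+2$. By Lemma \ref{whit}(1), $\Theta$ has no possible leading term, so $\Theta=0$.

For $H=F$, use \eqref{DF} and $\sfl$ in place of \eqref{DE} and $\sfr$.
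\end{proof}

\section{Main theorem}\label{secM}

\begin{theorem}[{\cite[Theorem 10.1]{Pe4}}]\label{main}
Let $\pi$ be a pyramid with associated triple $(\sigma,\ell,\Upsilon)$, and let $\mu$ be any admissible shape. There is a unique isomorphism $\phi:Y_\mu^\ell(\sigma)\to\W_\pi$ such that
\[
\phi(D_{a;i,j}^{(r)})=T_{i,j;x_{a-1}}^{(r)},\qquad
\phi(E_{a;i,j}^{(r)})=T_{i,j;x_a}^{(r)},\qquad
\phi(F_{a;i,j}^{(r)})=T_{i,j;x_a}^{(r)}
\]
for all $r>s_{ij}$, where $x_a=\mu_1+\dots+\mu_a$. It carries the canonical filtration onto the Kazhdan filtration. In particular, these elements of $U(\fp)$ are $\fm$-invariant and generate $\W_\pi$.
\end{theorem}
\begin{proof}
By Lemma \ref{pivot}, the prescribed images are shifted coefficients of $T(u)$. They lie in $\W_\pi$ by Proposition \ref{invariant}. They satisfy the defining relations by Propositions \ref{quoted}, \ref{hom} and \ref{serre}, together with \eqref{trunc}. So a homomorphism $\phi$ exists, and it is unique because it is prescribed on generators.

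For every root element we have
\[
\phi(Z_{ij}^{(r)})\in\cF_r\W_\pi,\qquad
\phi(Z_{ij}^{(r)})=\theta(c_{ij}^{r-1})+\text{terms of degree}<r-1 .
\]
For generators this is \eqref{top}. The general case follows by induction from \eqref{root}, Lemma \ref{cent} and $[\cF_c,\cF_d]\subset\cF_{c+d-1}$. In particular $\phi$ is filtered.

Consider the ordered supermonomials that span $Y_\mu^\ell(\sigma)$ by Proposition \ref{span}. The components of highest degree of their images are obtained by applying $\theta$ to the PBW basis of $U(\g^e)$. So the images are linearly independent, and $\phi$ is injective. Counting the supermonomials whose superscripts sum to at most $d$, and using Lemma \ref{whit}(1), we find
\[
\dim\cF_dS(\g^e)\le\dim\phi\big(\cF_dY_\mu^\ell(\sigma)\big)\le\dim\cF_d\W_\pi\le\dim\cF_dS(\g^e).
\]
Hence $\phi(\cF_dY^\ell_\mu(\sigma))=\cF_d\W_\pi$ for all $d$.
\end{proof}

The proof did not need the fact that $Y_\mu(\sigma)$ is a subalgebra of $Y_{m|n}$ independent of $\mu$. We recover it now. It justifies the notation $Y_{m|n}(\sigma)$ and $Y_{m|n}^\ell(\sigma)$ of \cite{Pe4}.

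\begin{corollary}\label{embed}
Sending the generators to the shifted coefficients of $\sfT(u)$ defines an isomorphism $Y_\mu(\sigma)\cong Y'_\mu(\sigma)$. The subalgebra $Y'_\mu(\sigma)\subset Y_{m|n}$ and its surjection onto $\W_\pi$ do not depend on the admissible shape $\mu$.
\end{corollary}
\begin{proof}
Fix $\sigma$, let $\ell$ vary, and write $\phi_\ell$ for the map $Y_\mu(\sigma)\to\W_\pi$. Any finite set of the supermonomials spanning $Y_\mu(\sigma)$ has independent images for large $\ell$. So $\bigcap_\ell\ker\phi_\ell=0$. For $\sigma=0$ and $\mu=(m+n)$, this says that the maps
\[
\ev_k:Y_{m|n}\to U(\gl_{m|n})^{\otimes k},\qquad\sfT\mapsto(1+X^1/u)\cdots(1+X^k/u),
\]
have no common kernel.

For general $\sigma$, applying the counit in the left and right columns turns $\xi(T)$ into $\ev_{p_1}(\sfT)$. Here $p_1$ takes all positive values as $\ell$ varies. By Proposition \ref{serre}, relation \eqref{quartic} therefore holds in $Y_{m|n}$. So there is a surjection $Y_\mu(\sigma)\to Y'_\mu(\sigma)$. It is injective, because every $\phi_\ell$ factors through it by Proposition \ref{hom}.

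Let $\nu=(1^{m+n})$. The Gauss decomposition for $\nu$ is obtained from the one for $\mu$ by decomposing each $D_a$ further. So a shifted coefficient for $\nu$ is either a polynomial in the coefficients of some $D_a$, or a shifted coefficient of some $E_a$ or $F_a$. Hence $Y'_\nu(\sigma)\subset Y'_\mu(\sigma)$, compatibly with the maps to $\W_\pi$. The loop symbols of these coefficients include the images of all $X_{ij}\zeta^t\in\fa$ with $|i-j|\le1$. Those elements generate $\fa$, and $U(\fa)$ surjects onto $\gr Y_\mu(\sigma)$, so the inclusion is an equality.
\end{proof}

\begin{remark}
In \cite{LP} the quartic relation is imposed for every common admissible value of the two middle superscripts. This defines the same algebra. Indeed, Corollary \ref{embed} applied to other shift matrices shows that all these relations hold in $Y_{m|n}$, and hence in its subalgebra $Y_\mu(\sigma)$.
\end{remark}

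\end{document}
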